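\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmHill}{Theorem~\ref{thm:hill}}
\newtheorem*{corBounded}{Corollary~\ref{cor:bounded}}
\newtheorem*{thmIndep}{Theorem~\ref{thm:indep}}
\newtheorem*{thmLength}{Theorem~\ref{thm:length}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Smd}{Smd}
\DeclareMathOperator{\Subobj}{Subobj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\lev}{lev}
\newcommand{\A}{\mathcal{A}}
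\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cpx}[1]{\mathbf{C}(#1)}
\newcommand{\dgF}{\mathrm{dg}\text{-}\tilde{\F}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\ep}{\varepsilon}

\title{The Hill lemma and deconstructibility in exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10 (primary), 18G35, 03E55, 03E75 (secondary)}
\keywords{Exact categories, Hill lemma, deconstructible classes, chain complexes, indecomposable ultrafilters}

\begin{document}

\begin{abstract}
The Hill lemma expands one transfinite filtration of an object to a large distributive lattice of subobjects. \v{S}\v{t}ov\'\i\v{c}ek proved it for Grothendieck categories and asked whether it holds in exact categories of Grothendieck type. We show that its clause on infinite intersections fails there. We prove the rest of it in every weakly idempotent complete exact category whose inflations are closed under transfinite composition, under a condition on the factors which is also necessary when the factors are small. Hence the answer is positive if the generator satisfies one further smallness axiom. Without that axiom, a positive answer is equivalent to a statement on ultrafilters which holds in the constructible universe and fails if there is a proper class of measurable cardinals. The same statement governs the deconstructibility of classes of summands, of intersections and of classes of complexes.
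\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the range of validity of the Hill lemma. The lemma starts with a filtration $(X_\alpha\mid\alpha\le\sigma)$ with small factors. It produces subobjects $\ell(T)$, indexed by many subsets $T\subseteq\sigma$, such that $\ell(T)$ is built from the factors with indices in $T$. It goes back to Hill~\cite{Hi}, was developed for modules in~\cite{FL,ST}, and was extended by \v{S}\v{t}ov\'\i\v{c}ek~\cite[Theorem 2.1]{St1} to filtrations with $<\kappa$-presentable factors in locally $<\kappa$-presentable Grothendieck categories. He deduced that deconstructibility survives the passage to direct summands, intersections and complexes.

The approximation theory for which these results were designed works more generally, in efficient exact categories and in exact categories of Grothendieck type~\cite{SS,St2}. The introduction to~\cite{St2} names the main problem left open by that theory: does the Hill lemma hold in exact categories of Grothendieck type, or how should their axioms be changed so that it does? We answer both parts.

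\smallskip

Our first result needs no generator, and no colimits beyond those of filtrations. The conclusion of the Hill lemma, with intersections restricted to finite ones, is called a \emph{$\kappa$-Hill family} (Definition~\ref{def:hill}). An object $S$ is \emph{$<\kappa$-related} if each extension of $S$ by a $\kappa$-directed union comes from a member of the union.

\begin{thmHill}
Let $\E$ be a weakly idempotent complete exact category in which transfinite compositions of inflations exist and are inflations. If the objects of a class $\clS$ are $<\kappa$-related over $\Filt\clS$, then every $\clS$-filtration has a $\kappa$-Hill family. For classes of $<\kappa$-generated objects the converse holds. If $\E$ is abelian with exact direct limits, Hill families preserve all intersections.
\end{thmHill}

This contains \cite[Theorem 2.1]{St1}. Already for Grothendieck categories it removes the hypothesis that the category be locally $<\kappa$-presentable, and the factors need not be $<\kappa$-generated.

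Call a generator $G$ \emph{bounded} if there is a cardinal $\theta$ such that each morphism $G\to G^{(I)}$ involves at most $\theta$ summands. Requiring this is a sufficient change of the axioms.

\begin{corBounded}
If $\E$ is as above and has a bounded generator, then the Hill lemma holds for every set of objects of $\E$. Deconstructibility is preserved under closure under summands, set-indexed intersections, and the passage from $\F$ to $\Cpx\F$ and $\tilde\F$. If $\E$ is of Grothendieck type, so is $\Cpx\E$.
\end{corBounded}

Whether any change is needed depends on set theory. Let (BI) be the following statement: for each $\kappa$, only a set of cardinals carry a uniform ultrafilter which is $\mu$-indecomposable for all regular $\mu\ge\kappa$.

\begin{thmIndep}
The Hill lemma holds in all exact categories of Grothendieck type if and only if \textup{(BI)} holds. Each of its consequences for summands, intersections, complexes and acyclic complexes is also equivalent to \textup{(BI)}.
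\end{thmIndep}

By a theorem of Donder, (BI) holds if no inner model has a measurable cardinal. It fails if there is a proper class of measurable cardinals. So the problem is undecidable in ZFC, provided that such a class is consistent. One application from~\cite{St1}, which originates with Enochs~\cite{En}, needs no additional hypothesis.

\begin{thmLength}
For each set $\clS$ of objects of an efficient exact category there is a regular cardinal $\kappa$ such that every $\clS$-filtered object has a $(\Sum\clS)$-filtration of length $\kappa$.
\end{thmLength}

In \S\ref{sec:limits} we give two counterexamples in ZFC. Infinite intersections need not be preserved, even in an exact category of Grothendieck type with a bounded generator. And without the hypothesis on transfinite compositions, the Hill lemma fails even in a locally presentable abelian category.

\smallskip

The closest earlier work beyond~\cite{St1} concerns Lurie's good colimits~\cite[\S A.1.5]{Lu}. Makkai, Rosick\'y and Vok\v{r}\'\i nek~\cite[Theorem 4.11]{MRV} rearrange a cell complex in a cocomplete category into a good colimit, provided that the cells are attached along $<\kappa$-presentable objects. For locally presentable categories this gives analogues of the results on summands and intersections~\cite{MRV,MR}. Our definition of $\ell(T)$ as a colimit over a well-founded poset is taken from this method, whose use was proposed in~\cite{St2}. The theorems of~\cite{MRV,MR} do not themselves apply, since our categories need not have cokernels, direct limits or presentable generators. Nor do they assert that the pieces are subobjects. For deconstructibility in various accessible exact categories, see also~\cite{Ke,Po}.

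\section{Preliminaries}\label{sec:prelim}

The letter $\kappa$ always denotes an infinite regular cardinal. We write $\E$ for an exact category~\cite{Bu} which satisfies the first two of the following axioms.
\begin{enumerate}
\item[(Ef0)] Every split monomorphism has a cokernel.
\item[(Ef1)] Transfinite compositions of inflations exist and are inflations.
\item[(Ef2)] Every object $Y$ is \emph{$\kappa$-small} for some $\kappa$. That is, $\Hom(Y,-)$ preserves colimits of continuous chains of inflations indexed by regular cardinals $\mu\ge\kappa$.
\item[(Ef3)] There is a \emph{generator} $G$. That is, each $X$ admits a deflation $G^{(I)}\defl X$.
\end{enumerate}
If all four hold, $\E$ is called \emph{efficient}~\cite[Definition 3.4]{St2}. The general facts on $\E$ which we use are collected in Appendix~\ref{sec:app}.

By a \emph{subobject} $Y\subseteq X$ we mean one represented by an inflation. A morphism $W\to X$ factors through $Y$ if and only if its composite with $X\defl X/Y$ is zero. This can therefore be tested on any jointly epimorphic family of morphisms into $W$. We write $Y=\sum Y_i$ if $Y_i\subseteq Y$ and $\bigoplus Y_i\to Y$ is a deflation. We write $Y=\bigcap Y_i$ if the morphisms to $X$ which factor through $Y$ are exactly those which factor through every $Y_i$. Sums and intersections, when they exist, are joins and meets in the poset $\Subobj(X)$. If $Y_1+Y_2$ and $Y_1\cap Y_2$ exist, then
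\begin{equation}\label{eq:square}
Y_1\cap Y_2\infl Y_1\oplus Y_2\defl Y_1+Y_2
\end{equation}
is a conflation. So the four subobjects form a pushout square, and $Y_1/(Y_1\cap Y_2)\cong(Y_1+Y_2)/Y_2$.

A \emph{filtration} of $X$ of length $\sigma$ is a chain of inflations $(X_\alpha\mid\alpha\le\sigma)$ with $X_0=0$ and $X_\sigma=X$, such that $X_\mu=\varinjlim_{\alpha<\mu}X_\alpha$ for limit $\mu$. It is an \emph{$\clS$-filtration} if its \emph{factors} $X_{\alpha+1}/X_\alpha$ are isomorphic to objects of $\clS$. The class of objects with an $\clS$-filtration is $\Filt\clS$, and $\Filt_\kappa\clS$ consists of those having one of length $<\kappa$. A filtration of $X/Y$ pulls back to a continuous chain from $Y$ to $X$ with the same factors~\cite[Lemma 2.10]{SS}, so $\Filt(\Filt\clS)=\Filt\clS$. The classes $\Filt\clS$ with $\clS$ a set are called \emph{deconstructible}. An efficient exact category is \emph{of Grothendieck type} if the class of all its objects is deconstructible~\cite[Definition 3.11]{St2}.

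\begin{defn}
We call $X=\sum_{i\in I}X_i$ a \emph{$\kappa$-directed union} if any fewer than $\kappa$ of the $X_i$ are contained in a single one. An object $S$ is
\begin{enumerate}
\item \emph{$<\kappa$-generated} if, for each such union, every morphism $S\to X$ factors through some $X_i$;
\item \emph{$<\kappa$-related} if, for each such union, every conflation $X\infl E\defl S$ \emph{comes from} some $X_i$, that is, it is the pushout of a conflation $X_i\infl A\defl S$ along $X_i\subseteq X$;
\item \emph{$<\kappa$-presented} if it has both properties.
\end{enumerate}
If (2) is required only for $X$ in a class $\F$, we say that $S$ is \emph{$<\kappa$-related over $\F$}.
\end{defn}

These properties persist when $\kappa$ is increased. In a Grothendieck category, (1) is the usual notion.

\begin{lem}\label{lem:small}
\begin{enumerate}
\item If $\Hom(S,-)$ preserves those $\kappa$-directed colimits which exist in $\E$, then $S$ is $<\kappa$-presented.
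\item If $\clS$ consists of $<\kappa$-generated objects, so does $\Filt_\kappa\clS$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X=\sum X_i$ be a $\kappa$-directed union.

(1) We have $\varinjlim X/X_i=0$, so each morphism $S\to X$ vanishes in some $X/X_i$. Given a conflation $X\infl E\defl S$, we have $\varinjlim E/X_i=S$. Hence $1_S$ lifts to a morphism $S\to E/X_i$ for some $i$. The pullback of $X_i\infl E\defl E/X_i$ along it is a conflation $X_i\infl A\defl S$ whose pushout is the given one.

(2) Let $(Y_\alpha\mid\alpha\le\tau)$ be an $\clS$-filtration with $\tau<\kappa$, and let $f\colon Y_\tau\to X$. We show by induction that $f|_{Y_\alpha}$ factors through some $X_i$. Limit steps follow from $\kappa$-directedness. If $f|_{Y_\alpha}$ factors through $X_i$, then $f$ induces a morphism $Y_{\alpha+1}/Y_\alpha\to X/X_i$. The target is the $\kappa$-directed union of the $X_j/X_i$ with $X_j\supseteq X_i$. So this morphism factors through some $X_j/X_i$, and $f|_{Y_{\alpha+1}}$ factors through $X_j$.
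\end{proof}

The next lemma comes from the proof of~\cite[Proposition 2.7]{SS}. For a generator $G$ and $J\subseteq\Hom(G,Y)$, let $\pi_J\colon G^{(J)}\to Y$ be the evaluation morphism. When it is a deflation, we denote its kernel by $K_{Y,J}$.

\begin{lem}\label{lem:cover}
For every deflation $q\colon E\defl Y$ there is $J$ such that $\pi_J$ is a deflation which factors through $q$. Thus every conflation ending in $Y$ is a pushout of one of the conflations $K_{Y,J}\infl G^{(J)}\defl Y$.
\end{lem}

\begin{proof}
Let $J$ consist of the morphisms $G\to Y$ which lift along $q$. For a deflation $p\colon G^{(I)}\defl E$, the deflation $qp$ factors through $\pi_J$. So $\pi_J$ is a deflation.
\end{proof}

In particular, if $\E$ has a generator, then its groups $\Ext^1$ are sets. By induction on the length of filtrations, $\Filt_\kappa\clS$ is then essentially small for every set $\clS$.

\begin{defn}
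A generator $G$ is \emph{bounded} if there is an infinite cardinal $\theta$ such that every morphism $G\to G^{(I)}$ factors through $G^{(J)}$ for some $J\subseteq I$ with $|J|\le\theta$.
\end{defn}

For instance, any generator is bounded if $\E$ is a full subcategory of an accessible category and the inclusion preserves coproducts. Boundedness only mentions copowers of one object, but it controls all directed unions.

\begin{prop}\label{prop:bounded}
A generator $G$ of $\E$ is bounded if and only if every object of $\E$ is $<\kappa$-presented for some $\kappa$. In this case $\E$ is efficient.
\end{prop}

\begin{proof}
The `if' part holds because $G^{(I)}$ is the $\kappa$-directed union of the $G^{(J)}$ with $|J|<\kappa$.

Let $G$ be bounded by $\theta$, let $Y\in\E$, and let $\kappa>\theta+|\Hom(G,Y)|$. Consider a $\kappa$-directed union $X=\sum X_i$ and $f\colon Y\to X$. Choose deflations $G^{(I_i)}\defl X_i$. They combine to a deflation $p\colon\bigoplus_iG^{(I_i)}\defl X$. Applying Lemma~\ref{lem:cover} to the pullback of $p$ along $f$, we find a deflation $\pi_J$ and a morphism $g\colon G^{(J)}\to\bigoplus_iG^{(I_i)}$ with $pg=f\pi_J$. This $g$ involves at most $\theta\cdot|J|<\kappa$ indices $i$. So $f\pi_J$ factors through some $X_i$, and hence so does $f$. Thus $Y$ is $<\kappa$-generated.

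By what we just proved, we may enlarge $\kappa$ so that all the objects $K_{Y,J}$ are $<\kappa$-generated. Then $Y$ is $<\kappa$-related by Lemma~\ref{lem:cover}. Finally, a continuous chain of inflations indexed by a regular $\mu\ge\kappa$ presents its colimit as a $\kappa$-directed union, by Corollary~\ref{cor:sum}. This gives (Ef2).
\end{proof}

We shall also use the following known result. Here $\perp$ refers to $\Ext^1$, and $\Smd\F$ is the class of direct summands of objects of $\F$.

\begin{prop}[{\cite[Theorem 5.16]{St2}; see also \cite[\S2]{SS}}]\label{prop:cotorsion}
Let $\E$ be efficient and let $\clS$ be a set of objects such that $\Filt\clS$ contains a generator. Then ${}^\perp(\clS^\perp)=\Smd(\Filt\clS)$.
\end{prop}

\section{The Hill lemma for exact categories}\label{sec:hill}

We identify an ordinal with the set of smaller ordinals.

\begin{defn}\label{def:hill}
Let $(X_\alpha\mid\alpha\le\sigma)$ be a filtration of $X$ with factors $S_\alpha$. A \emph{$\kappa$-Hill family} for it consists of a complete sublattice $\clL$ of the power set of $\sigma$ and a monotone map $\ell\colon\clL\to\Subobj(X)$ with the following properties.
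\begin{enumerate}
\item[(H1)] $\alpha\in\clL$ and $\ell(\alpha)=X_\alpha$ for all $\alpha\le\sigma$.
\item[(H2)] $\ell(\bigcup T_i)=\sum\ell(T_i)$ for all families in $\clL$, and $\ell(T\cap T')=\ell(T)\cap\ell(T')$ for all $T,T'\in\clL$.
\item[(H3)] If $T\subseteq T'$ are in $\clL$, then $\ell(T')/\ell(T)$ has a filtration whose factors are the $S_\alpha$ with $\alpha\in T'\setminus T$, each index being used once.
\item[(H4)] Every $\alpha<\sigma$ belongs to a \emph{small} member of $\clL$, that is, to one of cardinality $<\kappa$.
\end{enumerate}
The family is \emph{continuous} if $\ell(\bigcup T_i)=\varinjlim\ell(T_i)$ for all directed families in $\clL$.
\end{defn}

By (H2) and (H4), $X$ is the $\kappa$-directed union of the $\ell(T)$ with $T$ small. Therefore:
\begin{enumerate}
\item[(H4$'$)] Every morphism from a $<\kappa$-generated object to $X$ factors through $\ell(T)$ for some small $T\in\clL$.
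\end{enumerate}

\begin{thm}[Hill lemma]\label{thm:hill}
Let $\E$ be an exact category satisfying \textup{(Ef0)} and \textup{(Ef1)}, let $\kappa$ be an infinite regular cardinal, and let $\clS$ be a class of objects.
\begin{enumerate}
\item If all objects of $\clS$ are $<\kappa$-related over $\Filt\clS$, then every $\clS$-filtration has a continuous $\kappa$-Hill family.
\item If all objects of $\clS$ are $<\kappa$-generated and every $\clS$-filtration has a $\kappa$-Hill family, then all objects of $\clS$ are $<\kappa$-related over $\Filt\clS$.
\item Suppose that there is a faithful exact functor $\Phi$ from $\E$ to an abelian category with exact direct limits, and that $\Phi$ preserves transfinite compositions of inflations. Then every $\kappa$-Hill family satisfies $\ell(\bigcap T_i)=\bigcap\ell(T_i)$ for all families in $\clL$.
\end{enumerate}
\end{thm}

\begin{rem}
To recover \cite[Theorem 2.1]{St1}, combine (1) with Lemma~\ref{lem:small}(1) and take $\Phi=\mathrm{id}$ in (3). The fourth condition there is (H4$'$) for subobjects. In that setting it is equivalent to (H4) if the factors are non-zero. Indeed, it implies that the union $T$ of all small members of $\clL$ has $\ell(T)=X$, and then $T=\sigma$ by (H3).
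\end{rem}

Sums of subobjects need not exist in $\E$, so we build $\ell(T)$ as a colimit and prove afterwards that it is a subobject. Fix a filtration $(X_\alpha\mid\alpha\le\sigma)$ with factors $S_\alpha$. Suppose that we are given sets $D_\alpha\subseteq\alpha$ and subobjects $A_\alpha\subseteq X_{\alpha+1}$, for $\alpha<\sigma$, such that
\begin{enumerate}
\item[(C1)] $\beta\in D_\alpha$ implies $D_\beta\subseteq D_\alpha$ and $A_\beta\subseteq A_\alpha$.
\end{enumerate}
The relation $\beta\in D_\alpha$ is then a strict partial order on $\sigma$, and the $A_\alpha$ form a diagram over this poset. Call $T\subseteq\sigma$ \emph{closed} if $D_\alpha\subseteq T$ for all $\alpha\in T$. The closed sets form a complete sublattice $\clL$ of the power set, which contains all $D_\alpha$ and all ordinals $\alpha\le\sigma$. For $T\in\clL$, let $\ell(T)$ be the colimit of the diagram restricted to $T$, if it exists. We call the data a \emph{cell structure} if in addition
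\begin{enumerate}
\item[(C2)] for each $\alpha<\sigma$, the colimit $\ell(D_\alpha)$ exists and the canonical morphisms $\ell(D_\alpha)\to A_\alpha\to S_\alpha$ form a conflation.
\end{enumerate}

\begin{lem}\label{lem:cells}
For a cell structure, $\ell(T)$ exists for every closed $T$, and the canonical morphism $\ell(T)\to X$ is an inflation. The pair $(\clL,\ell)$ satisfies \textup{(H1)--(H3)} and is continuous.
\end{lem}

\begin{proof}
The basic observation is:
\begin{itemize}
\item[$(*)$] a cocone on a union of closed sets $T_i$ is the same as a family of cocones on the $T_i$ which agree on the overlaps.
\end{itemize}
Suppose that $T$ is closed, $\ell(T)$ exists, $\alpha\notin T$ and $D_\alpha\subseteq T$. The closed sets $T$ and $D_\alpha\cup\{\alpha\}$ meet in $D_\alpha$, and $\ell(D_\alpha\cup\{\alpha\})=A_\alpha$. By $(*)$, $\ell(T\cup\{\alpha\})$ exists and is the pushout of $\ell(D_\alpha)\infl A_\alpha$ along $\ell(D_\alpha)\to\ell(T)$. So we have a conflation
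\begin{equation}\label{eq:step}
\ell(T)\infl\ell(T\cup\{\alpha\})\defl S_\alpha.
\end{equation}

Now let $T\subseteq T'$ be closed, assume that $\ell(T)$ exists, and put $T_\alpha=T\cup(T'\cap\alpha)$. By induction, all $\ell(T_\alpha)$ exist and form a continuous chain of inflations. Here we use \eqref{eq:step} at successor steps, and (Ef1) together with $(*)$ at limit steps. The factor at $\alpha$ is $S_\alpha$ if $\alpha\in T'\setminus T$, and zero otherwise. The case $T=\emptyset$ shows that $\ell$ is defined on all of $\clL$, and continuity follows from $(*)$. The general case shows that $\ell(T)\to\ell(T')$ is an inflation whose cokernel is filtered as in (H3).

By \eqref{eq:step}, the five lemma and induction, $\ell(\alpha)\to X_\alpha$ is an isomorphism for all $\alpha\le\sigma$. This proves (H1), and it shows that each $\ell(T)$ is a subobject of $X=\ell(\sigma)$.

By $(*)$, the values of $\ell$ at $T\cap T'$, $T$, $T'$ and $T\cup T'$ form a pushout square of inflations. Such a square is also a pullback, so $\ell(T\cap T')=\ell(T)\cap\ell(T')$. Finally, let $T=\bigcup T_i$. Corollary~\ref{cor:sum}, applied to the filtration $(\ell(T\cap\alpha)\mid\alpha\le\sigma)$, shows that $\bigoplus_{\alpha\in T}A_\alpha\to\ell(T)$ is a deflation. It factors through $\bigoplus\ell(T_i)\to\ell(T)$, which is therefore a deflation too. This proves (H2).
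\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
(1) We construct a cell structure with all $|D_\alpha|<\kappa$ by recursion. Suppose that $D_\beta$ and $A_\beta$ are given for $\beta<\alpha$. They form a cell structure on the filtration of $X_\alpha$. The closed subsets of $\alpha$ of cardinality $<\kappa$ form a $\kappa$-directed family. They cover $\alpha$, since they include the sets $D_\beta\cup\{\beta\}$. By Lemma~\ref{lem:cells}, $X_\alpha\in\Filt\clS$ is the $\kappa$-directed union of the corresponding subobjects. Hence, for one of these sets $D_\alpha$, the conflation $X_\alpha\infl X_{\alpha+1}\defl S_\alpha$ is the pushout of a conflation $\ell(D_\alpha)\infl A_\alpha\defl S_\alpha$. The morphism $A_\alpha\to X_{\alpha+1}$ is a pushout of $\ell(D_\alpha)\infl X_\alpha$, so it is an inflation. Conditions (C1) and (C2) hold at $\alpha$. When the recursion is complete, Lemma~\ref{lem:cells} gives (H1)--(H3) and continuity, and the sets $D_\alpha\cup\{\alpha\}$ give (H4).

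(2) Let $X\in\Filt\clS$ be a $\kappa$-directed union $\sum Y_i$, and let $X\infl E\defl S$ be a conflation with $S\in\clS$. Append $E$ to an $\clS$-filtration of $X$ of length $\sigma$, and take a $\kappa$-Hill family for the resulting filtration. Choose a small $T\in\clL$ with $\sigma\in T$. Then $X+\ell(T)=E$ and $X\cap\ell(T)=\ell(T\cap\sigma)$. By \eqref{eq:square}, the conflation comes from $\ell(T\cap\sigma)$. This object is $<\kappa$-generated by (H3) and Lemma~\ref{lem:small}(2). So it lies in some $Y_i$, and the conflation comes from $Y_i$.

(3) We adapt the argument of~\cite[Lemma 2.4]{St1}. Put $T=\bigcap T_i$, and let $f\colon W\to X$ factor through every $\ell(T_i)$. The map $\Phi\ell\colon\clL\to\Subobj(\Phi X)$ preserves finite sums and intersections, by \eqref{eq:square}. The subobject $Y=\Img\Phi f+\Phi\ell(T)$ lies in every $\Phi\ell(T_i)$. We show by induction that $Y\cap\Phi X_\alpha\subseteq\Phi\ell(T)$. Limit steps follow from the exactness of direct limits. If $\alpha\notin T_i$ for some $i$, then
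\[Y\cap\Phi X_{\alpha+1}\subseteq\Phi\ell(T_i\cap(\alpha+1))\subseteq\Phi X_\alpha.\]
If $\alpha\in T$, put $B=\Phi\ell(T\cap(\alpha+1))\subseteq Y$. Then $\Phi X_{\alpha+1}=\Phi X_\alpha+B$, and modularity gives $Y\cap\Phi X_{\alpha+1}=(Y\cap\Phi X_\alpha)+B$. In both cases the claim passes to $\alpha+1$. Thus $\Phi$ kills $W\to X\to X/\ell(T)$. As $\Phi$ is faithful, $f$ factors through $\ell(T)$.
\end{proof}

The applications rest on the following way of using several Hill families at once.

\begin{constr}\label{constr}
Let $\kappa$ be uncountable. For $j$ in a set $J$, let $X^j$ have an $\clS_j$-filtration of length $\sigma_j$, where $\clS_j$ consists of $<\kappa$-presented objects. Choose continuous $\kappa$-Hill families $(\clL_j,\ell_j)$. Let $P$ be the disjoint union of the $\sigma_j$, and write $T^j=T\cap\sigma_j$ for $T\subseteq P$. For each $\alpha\in\sigma_j$ choose a small $U_\alpha\in\clL_j$ containing $\alpha$. Note that $\ell_j(U_\alpha)$ is $<\kappa$-generated by Lemma~\ref{lem:small}(2).

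Suppose that we are also given sets $c(\alpha)$ of cardinality $<\kappa$ with $U_\alpha\subseteq c(\alpha)\subseteq P$. Call $T\subseteq P$ \emph{invariant} if $c(\alpha)\subseteq T$ for all $\alpha\in T$. In that case $T^j=\bigcup_{\alpha\in T^j}U_\alpha\in\clL_j$. The least invariant set $\langle\alpha\rangle$ containing $\alpha$ is reached in $\omega$ steps, so it has cardinality $<\kappa$. Enumerate $P$ as $(\alpha_\xi\mid\xi<\tau)$ and put $T_\xi=\bigcup_{\eta<\xi}\langle\alpha_\eta\rangle$. By continuity and (H3), $(\ell_j(T^j_\xi)\mid\xi\le\tau)$ is a filtration of $X^j$ with factors in $\Filt_\kappa\clS_j$. Its factor at $\xi$ vanishes unless $\langle\alpha_\xi\rangle$ meets $\sigma_j$.
\end{constr}

\begin{lem}\label{lem:diagram}
Let $\kappa$, $X^j$ and $\clS_j$ be as in Construction~\ref{constr}. Suppose that we are given morphisms between the $X^j$, fewer than $\kappa$ of them starting at each index $j$. Then the $X^j$ have $(\Filt_\kappa\clS_j)$-filtrations of a common length which are preserved by all these morphisms.
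\end{lem}

\begin{proof}
For $\alpha\in\sigma_j$ and a given morphism $f\colon X^j\to X^i$, use (H4$'$) to choose a small $U_{\alpha,f}\in\clL_i$ such that $f$ maps $\ell_j(U_\alpha)$ into $\ell_i(U_{\alpha,f})$. Put $c(\alpha)=U_\alpha\cup\bigcup_fU_{\alpha,f}$. If $T$ is invariant, then $f$ maps $\ell_j(T^j)=\sum_{\alpha\in T^j}\ell_j(U_\alpha)$ into $\ell_i(T^i)$.
\end{proof}

We obtain the Kaplansky property and the closure properties of \cite[Corollary 2.7(1) and Proposition 2.9]{St1}, with no hypothesis relating $\kappa$ to the ambient category.

\begin{prop}\label{prop:closure}
Let $\clS$ and $\clS_j$, $j\in J$, be classes of $<\kappa$-presented objects, where $0<|J|<\kappa$.
\begin{enumerate}
\item Every morphism from a $<\kappa$-generated object to $X\in\Filt\clS$ factors through a subobject $Y\in\Filt_\kappa\clS$ with $X/Y\in\Filt\clS$.
\item If $\kappa$ is uncountable, then $\Smd(\Filt\clS)=\Filt(\Smd(\Filt_\kappa\clS))$.
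\item If $\kappa$ is uncountable, then $\bigcap_j\Filt\clS_j=\Filt(\bigcap_j\Filt_\kappa\clS_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from (H3) and (H4$'$).

(2) Apply Lemma~\ref{lem:diagram} to an idempotent endomorphism $e$ of $X\in\Filt\clS$. Since idempotents split in $\E$, the resulting filtration is the direct sum of a filtration of $\Img e$ and one of $\Ker e$. This gives `$\subseteq$'. Conversely, let $Y$ have a filtration with factors $F_\alpha$, where $F_\alpha\oplus F'_\alpha\in\Filt\clS$. Then $Y\oplus\bigoplus F'_\alpha$ has a filtration with factors $F_\alpha\oplus F'_\alpha$, so it lies in $\Filt\clS$.

(3) The inclusion `$\supseteq$' is clear. For $X$ in the left hand side, apply Lemma~\ref{lem:diagram} to $X^j=X$ and all identity morphisms $X^j\to X^i$. The resulting filtrations coincide.
\end{proof}

\section{Filtrations of bounded length}\label{sec:length}

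Let $\Sum\clS$ be the class of coproducts of objects of $\clS$. In~\cite[Theorem 3.1]{St1}, following Enochs~\cite{En}, the factors of a filtration are sorted into $\kappa$ levels with the help of the Hill lemma. We build the levels into the cell structure instead. This only requires smallness with respect to chains, so it works even where the Hill lemma fails.

\begin{thm}\label{thm:length}
Suppose that either
\begin{enumerate}
\item $\clS$ is a class of $<\kappa$-related objects of $\E$, or
\item $\E$ is efficient, $\clS$ is a set, and $\kappa$ is sufficiently large in terms of $\clS$.
\end{enumerate}
Then every $X\in\Filt\clS$ has a $(\Sum\clS)$-filtration of length $\kappa$.
\end{thm}

\begin{proof}
In both cases the following holds: if $(Y_\xi\mid\xi\le\kappa)$ is a filtration and $S\in\clS$, then every conflation $Y_\kappa\infl E\defl S$ comes from some $Y_\xi$ with $\xi<\kappa$. In case (1) this is because $Y_\kappa=\sum_{\xi<\kappa}Y_\xi$ by Corollary~\ref{cor:sum}. In case (2) take $\kappa$ such that all the objects $K_{S,J}$ with $S\in\clS$ are $\kappa$-small, and use Lemma~\ref{lem:cover}.

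Given an $\clS$-filtration $(X_\alpha\mid\alpha\le\sigma)$ of $X$, we construct a cell structure and a map $\lev\colon\sigma\to\kappa$ such that $D_\alpha=\{\beta<\alpha\mid\lev\beta<\lev\alpha\}$. Suppose that this has been done below $\alpha$. The sets $\{\beta<\alpha\mid\lev\beta<\xi\}$, for $\xi\le\kappa$, are closed. By Lemma~\ref{lem:cells}, $\ell$ takes them to a filtration of $X_\alpha$. So $X_\alpha\infl X_{\alpha+1}\defl S_\alpha$ comes from the term with some index $\xi<\kappa$. Put $\lev\alpha=\xi$ and define $A_\alpha$ as in the proof of Theorem~\ref{thm:hill}(1).

Now let $T_\xi=\{\alpha<\sigma\mid\lev\alpha<\xi\}$. Then $(\ell(T_\xi)\mid\xi\le\kappa)$ is a filtration of $X$. If $\lev\alpha=\xi$, then $D_\alpha\subseteq T_\xi$. Hence a morphism $\ell(T_{\xi+1})\to W$ which vanishes on $\ell(T_\xi)$ is the same as a family of morphisms $A_\alpha\to W$, for $\lev\alpha=\xi$, which vanish on $\ell(D_\alpha)$. Therefore $\ell(T_{\xi+1})/\ell(T_\xi)\cong\bigoplus_{\lev\alpha=\xi}S_\alpha$.
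\end{proof}

\section{Deconstructible classes of complexes}\label{sec:cpx}

The category $\Cpx\E$ of complexes, with componentwise conflations, satisfies (Ef0) and (Ef1). If $G$ is a bounded generator of $\E$, then the coproduct of all shifts of the disc complex $G\xrightarrow{1}G$ is a generator of $\Cpx\E$. It is bounded, since a morphism from it is determined by countably many morphisms from $G$.

A complex $X$ is \emph{acyclic} if it is spliced from conflations $Z^n\infl X^n\defl Z^{n+1}$. We use Gillespie's notation~\cite{Gi}. Given $\F\subseteq\E$, the class $\Cpx\F$ consists of the complexes with components in $\F$, and $\tilde\F$ of the acyclic complexes with all $Z^n\in\F$. With $\C=\F^\perp$, the class $\dgF$ consists of those $X\in\Cpx\F$ from which all morphisms to complexes in $\tilde\C$ are null-homotopic. The following extends \cite[Theorem 4.2]{St1}.

\begin{thm}\label{thm:cpx}
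Let $\kappa$ be uncountable, let $\clS$ be a class of $<\kappa$-presented objects of $\E$, and put $\F=\Filt\clS$.
\begin{enumerate}
\item $\Cpx\F=\Filt\Q$, where $\Q$ consists of the bounded below complexes with components in $\Filt_\kappa\clS$.
\item $\tilde\F=\Filt\Q'$, where $\Q'$ consists of the bounded above acyclic complexes with cycles in $\Filt_\kappa\clS$.
\item Suppose that $\clS$ is a set, $\F$ contains a generator, and $\E$ has kernels and a bounded generator. Then $\dgF$ is deconstructible, and its members are summands of complexes filtered by stalk complexes $F[n]$ with $F\in\F$.
\end{enumerate}
\end{thm}

We first check that $\tilde\F$ is closed under filtrations.

\begin{lem}\label{lem:acyclic}
Let $(X_\alpha\mid\alpha\le\sigma)$ be a filtration in $\Cpx\E$ with acyclic factors. Then every $X_\alpha$ is acyclic, and the $Z^n(X_\alpha)$ form a filtration with factors $Z^n(X_{\alpha+1}/X_\alpha)$.
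\end{lem}

\begin{proof}
Let $A\infl B\defl C$ be a conflation of complexes with $A$ and $C$ acyclic. Let $P^n\subseteq B^n$ be the preimage of $Z^n(C)$. The differential induces a morphism $P^n\to Z^{n+1}(A)$. It is a deflation, because its restriction to $A^n$ is one. Its kernel is a kernel $Z^n(B)$ of $d^n_B$, and the $3\times3$ lemma gives a conflation $Z^n(A)\infl Z^n(B)\defl Z^n(C)$. By the five lemma, $B^n\to Z^{n+1}(B)$ is a deflation. This settles the successor step of an induction.

At a limit ordinal $\mu$, put $Z^n=\varinjlim_{\alpha<\mu}Z^n(X_\alpha)$. Lemma~\ref{lem:filtered}, applied to the morphisms $X^n_\alpha\to Z^{n+1}(X_\alpha)$ and their colimit, gives conflations $Z^n\infl X^n_\mu\defl Z^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpx}]
The inclusions `$\supseteq$' in (1) and (2) follow from $\Filt\F=\F$ and Lemma~\ref{lem:acyclic}.

(1) Apply Lemma~\ref{lem:diagram} to the components and differentials of $X\in\Cpx\F$. For $\alpha\in\sigma_n$, the set $\langle\alpha\rangle$ meets $\sigma_m$ only if $m\ge n$. So the factors are bounded below.

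(2) Let $X\in\tilde\F$. Filter $X^n$ by an $\clS$-filtration of $Z^n$, of length $\rho_n$, followed by the preimage of an $\clS$-filtration of $Z^{n+1}$. We use Construction~\ref{constr} for these filtrations, choosing $U_\alpha\subseteq\rho_n$ whenever $\alpha\in\rho_n$. For $T\in\clL_n$ put
\[z_n(T)=\ell_n(T\cap\rho_n)\subseteq Z^n,\qquad b_n(T)=\ell_n(T\cup\rho_n)/Z^n\subseteq Z^{n+1}.\]
By (H2) and \eqref{eq:square}, there is a conflation $z_n(T)\infl\ell_n(T)\defl b_n(T)$. It follows from (H2) that $z_n$ and $b_n$ take unions to sums. In particular, their values on small sets present $Z^n$ and $Z^{n+1}$ as $\kappa$-directed unions. These values are $<\kappa$-generated by (H3) and Lemma~\ref{lem:small}(2). So for $\alpha\in\sigma_n$ we can choose small sets $U^+_\alpha\in\clL_{n+1}$ and $U^-_\alpha\in\clL_{n-1}$ with
\[b_n(U_\alpha)\subseteq z_{n+1}(U^+_\alpha),\qquad z_n(U_\alpha)\subseteq b_{n-1}(U^-_\alpha).\]
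We may take $U^+_\alpha\subseteq\rho_{n+1}$, and $U^+_\alpha=\emptyset$ if $\alpha\in\rho_n$. Put $c(\alpha)=U_\alpha\cup U^+_\alpha\cup U^-_\alpha$.

For invariant $T$ we get $b_n(T^n)=z_{n+1}(T^{n+1})$ for all $n$. Thus the $\ell_n(T^n)$ form an acyclic subcomplex of $X$ with cycles $z_n(T^n)$. The sets $T_\xi$ therefore give a filtration of $X$. By the $3\times3$ lemma its factors are acyclic, with cycles $z_n(T^n_{\xi+1})/z_n(T^n_\xi)\in\Filt_\kappa\clS$. They are bounded above, because each set $\rho_{n+1}\cup\bigcup_{m\le n}\sigma_m$ is invariant.

(3) We follow~\cite[\S4]{St1}. By Proposition~\ref{prop:bounded} we may add a generator $G\in\F$ to $\clS$, increasing $\kappa$. Then $\C=\clS^\perp$ by Proposition~\ref{prop:cotorsion}. Let $\mathcal T=\{S[n]\mid S\in\clS,\ n\in\Z\}$. For $X\in\Cpx\F$ and $Y\in\Cpx\C$, all conflations $Y\infl E\defl X$ split componentwise. So $\Ext^1(X,Y)$ is the group of homotopy classes of morphisms $X\to Y[1]$. Also, for any complex $Y$, the group $\Ext^1(S,Y^n)$ is isomorphic to $\Ext^1(D,Y)$ for a disc complex $D$ on $S$, and $D\in\Filt\mathcal T$. Hence $Y\in\mathcal T^\perp$ if and only if $Y\in\Cpx\C$ and the complex $\Hom(S,Y)$ is exact for all $S\in\clS$.

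For such a $Y$, put $Z^n=\Ker d^n$. All morphisms $G\to Z^{n+1}$ lift to $Y^n$, so $Y^n\to Z^{n+1}$ is a deflation and $Y$ is acyclic. For acyclic $Y$ we have the exact sequence
\[\Hom(S,Y^n)\to\Hom(S,Z^{n+1})\to\Ext^1(S,Z^n)\to\Ext^1(S,Y^n),\]
which now shows that $\mathcal T^\perp=\tilde\C$. The category $\Cpx\E$ has a bounded generator lying in $\Filt\mathcal T$. So Proposition~\ref{prop:cotorsion} gives
\[\dgF=\Cpx\F\cap{}^\perp\tilde\C=\Cpx\F\cap\Smd(\Filt\mathcal T).\]
This class is deconstructible by (1) and by Propositions~\ref{prop:bounded} and~\ref{prop:closure} applied to $\Cpx\E$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $\E$ satisfy \textup{(Ef0)} and \textup{(Ef1)} and have a bounded generator.
\begin{enumerate}
\item For each set $\clS\subseteq\E$ and all sufficiently large $\kappa$, every $\clS$-filtration has a continuous $\kappa$-Hill family.
\item If $\F\subseteq\E$ is deconstructible, so are $\Smd\F$, $\Cpx\F$ and $\tilde\F$. The intersection of a non-empty set-indexed family of deconstructible classes is deconstructible.
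\item If $\E$ is of Grothendieck type, then so is $\Cpx\E$, and the acyclic complexes form a deconstructible class.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:bounded}, any set of objects consists of $<\kappa$-presented ones for large $\kappa$, and $\Cpx\E$ is efficient. The classes $\Filt_\kappa\clS$ are essentially small. Now apply Theorem~\ref{thm:hill}, Proposition~\ref{prop:closure} and Theorem~\ref{thm:cpx}.
\end{proof}

\section{Exact categories of Grothendieck type}\label{sec:indep}

Axiom (Ef2) only concerns well-ordered chains. The gap between it and the boundedness of a generator is measured by ultrafilters.

An ultrafilter $\U$ on $I$ is \emph{uniform} if all its members have cardinality $|I|$. For a regular cardinal $\mu$, it is \emph{$\mu$-indecomposable} if every map $I\to\mu$ is bounded on a member of $\U$. We call it \emph{$(\ge\kappa)$-indecomposable} if this holds for all regular $\mu\ge\kappa$. Our principle of bounded indecomposability is:
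\begin{itemize}
\item[(BI)] For every $\kappa$, the cardinals which carry a uniform $(\ge\kappa)$-indecomposable ultrafilter form a set.
\end{itemize}

\begin{thm}\label{thm:indep}
The following statements are equivalent. In \textup{(3)--(7)}, $\E$ ranges over all exact categories of Grothendieck type.
\begin{enumerate}
\item \textup{(BI)} holds.
\item Every efficient exact category has a bounded generator.
\item For each set $\clS\subseteq\E$ there is $\kappa$ such that every $\clS$-filtration has a $\kappa$-Hill family.
\item If $\F\subseteq\E$ is deconstructible, so is $\Smd\F$.
\item The intersection of two deconstructible classes in $\E$ is deconstructible.
\item $\Cpx\E$ is of Grothendieck type.
\item The acyclic complexes form a deconstructible class in $\Cpx\E$.
\end{enumerate}
They are true if there is no inner model with a measurable cardinal, in particular if $V=L$. They are false if there is a proper class of measurable cardinals.
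\end{thm}

The last two assertions follow from known set theory.

\begin{lem}\label{lem:BI}
\textup{(BI)} holds if there is no inner model with a measurable cardinal. It fails if there is a proper class of measurable cardinals.
\end{lem}

\begin{proof}
Assume that there is no such inner model, and let $\U$ be a uniform ultrafilter on $\lambda\ge\kappa$. If $\lambda$ is regular, the identity map shows that $\U$ is not $\lambda$-indecomposable. If $\lambda$ is singular, then $\U$ is regular by Donder's theorem~\cite{Do}. This means that there are sets $B_\xi\in\U$, for $\xi<\lambda$, such that each point lies in only finitely many of them. The map $i\mapsto\sup\{\xi<\kappa\mid i\in B_\xi\}$ then shows that $\U$ is not $\kappa$-indecomposable.

For the second assertion we use the standard sum of measures. Let $\lambda_0<\lambda_1<\cdots$ be measurable cardinals with supremum $\lambda$. Let $\U_n$ be a uniform $\lambda_n$-complete ultrafilter on $\lambda_n$, and let $\mathcal D$ be a non-principal ultrafilter on $\omega$. Then
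\[\U=\{B\subseteq\lambda\mid\{n\mid B\cap\lambda_n\in\U_n\}\in\mathcal D\}\]
is a uniform ultrafilter on $\lambda$. Let $\mu$ be uncountable and regular, and let $h\colon\lambda\to\mu$. If $\mu>\lambda$, then $h$ is bounded. If $\mu<\lambda$, then $h$ is constant on a member of $\U_n$ for almost all $n$, and these countably many values are bounded in $\mu$. So $\U$ is $(\ge\aleph_1)$-indecomposable, and $\lambda$ can be arbitrarily large.
\end{proof}

Our counterexamples are built from square-zero extensions of the category of vector spaces over $k=\mathbb F_2$. Let $M$ be an additive endofunctor of that category. It is exact, so we regard $M(W)$ as a subspace of $M(V)$ when $W\subseteq V$. Assume that for some $\kappa$:
\begin{itemize}
\item[(M)] $M(V)=\bigcup M(V_\xi)$ whenever $V$ is the union of an increasing chain of subspaces $(V_\xi\mid\xi<\mu)$ with $\mu\ge\kappa$ regular.
\end{itemize}
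The category $\V=\V_M$ has vector spaces as its objects. A morphism $V\to W$ is a formal sum $f=\bar f+\ep\dot f$ of linear maps $\bar f\colon V\to W$ and $\dot f\colon V\to M(W)$. Composition is given by
\[gf=\bar g\bar f+\ep\bigl(\dot g\bar f+M(\bar g)\dot f\bigr).\]
This is an additive category, and we give it the split exact structure. The morphisms with $\bar f=0$ form an ideal of square zero. Hence $j$ is a split monomorphism if and only if $\bar j$ is injective. For such a $j$, the composition formula shows that
\begin{equation}\label{eq:factor}
\ep\varphi\text{ factors through }j\iff\Img\varphi\subseteq M(\Img\bar j).
\end{equation}
For a finite quiver $Q$ without oriented cycles, let $\Rep(Q,\V)$ be the category of its representations in $\V$, with the vertexwise split conflations.

\begin{lem}\label{lem:V}
The categories $\V$ and $\Rep(Q,\V)$ are of Grothendieck type. The functor $f\mapsto\bar f$ from $\V$ to vector spaces is exact and preserves filtrations.
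\end{lem}

\begin{proof}
An idempotent $e$ is conjugate to $\bar e$ by the unit $e\bar e+(1-e)(1-\bar e)$, so it splits. Direct sums of vector spaces are coproducts in $\V$. A continuous chain of split monomorphisms is isomorphic to the chain of partial sums of a direct sum. This gives (Ef1) and the last assertion. By (M), it also shows that $V$ is $\lambda$-small if $\lambda\ge\kappa$ and $\lambda>\dim V$. Every object is a copower of $k$. Thus $\V$ is of Grothendieck type.

In $\Rep(Q,\V)$, axioms (Ef0)--(Ef2) are checked vertexwise. The usual projective representations $P_i$ of $Q$ over $k$ satisfy $\Hom(P_i,X)=\Hom_\V(k,X_i)$, so their sum is a generator. As $Q$ has no oriented cycles, each representation has a finite filtration with factors concentrated at single vertices. Hence it is filtered by one-dimensional representations.
\end{proof}

For acyclic complexes we need one more category. Let $\N$ consist of the pairs $(V,t)$, where $t$ is an endomorphism of $V$ in $\V$ with $t^2=0$. Its conflations are the sequences which are split exact in $\V$. It inherits (Ef0)--(Ef2) from $\V$. Put $\W=\Filt\{(k,0)\}\subseteq\N$, with the induced exact structure.

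\begin{lem}\label{lem:W}
The category $\W$ is of Grothendieck type.
\end{lem}

\begin{proof}
Only (Ef0) and (Ef3) need proof. Let $D(V)$ be $V\oplus V$ with the endomorphism $(x,y)\mapsto(y,0)$. It is a copower of $D(k)\in\W$. The morphism $(t,1)\colon D(V)\to(V,t)$ is a deflation with kernel $(V,-t)=(V,t)$. So $D(k)$ generates $\W$.

For (Ef0) we show that $\W$ is closed under summands in $\N$. For $X=(V,t)$ put $H(X)=\Ker\bar t/\Img\bar t$. Since $t^2=0$, the map $\dot t$ is a chain map $(V,\bar t)\to(MV,M\bar t)$. It induces a map $\varphi\colon H(X)\to M(H(X))$. This is natural in $X$, because for a morphism $f$ in $\N$ the map $\dot f$ is a homotopy between $M(\bar f)\dot t$ and $\dot t\bar f$. We claim that $X\in\W$ if and only if $H(X)$ has a filtration by subspaces $H_\alpha$ with $\varphi(H_{\alpha+1})\subseteq M(H_\alpha)$. This condition passes to summands by taking images, so the claim finishes the proof.

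If $(X_\alpha)$ is a filtration of $X$ with factors $(k,0)$, let $H_\alpha$ be the image of $H(X_\alpha)$ in $H(X)$. The required inclusion follows from the exact sequence $H(X_\alpha)\to H(X_{\alpha+1})\to H(k,0)$, as $\varphi$ vanishes on the last term. Conversely, suppose that the $H_\alpha$ exist. Let $B$ be a complement of $\Ker\bar t$ in $V$. The restriction $D(B)\to X$ of $(t,1)$ is an inflation, since its linear part is injective. Its cokernel is isomorphic to $(H(X),\ep\varphi)$. The $H_\alpha$ filter this cokernel, and the factors are copowers of $(k,0)$. So $X\in\W$.
\end{proof}

\begin{lem}\label{lem:s}
Suppose that \textup{(BI)} fails. Then there is a functor $M$ satisfying \textup{(M)} with the following property. For every infinite cardinal $\theta$ there are $V\ne0$ and $s\colon V\to V$ in $\V_M$ such that $s^2=0$ and:
\begin{itemize}
\item[$(\dagger)$] if $i\colon W_1\to V$ and $j\colon W_2\to V$ are inflations, $W_1\neq0$, and $si$ factors through $j$, then $\dim W_2>\theta$.
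\end{itemize}
\end{lem}

\begin{proof}
Let $\kappa$ witness the failure of (BI). Let $M(V)$ consist of those $m\in V^{**}$ such that, for every chain $(V_\xi)$ as in (M), we have $m\in V_\xi^{**}$ for some $\xi$. Taking preimages of chains shows that $M$ is an additive subfunctor of the double dual. For $W\subseteq V$, a retraction onto $W$ shows that $M(V)\cap W^{**}=M(W)$. So (M) holds.

Choose a uniform $(\ge\kappa)$-indecomposable ultrafilter $\U$ on a cardinal $\lambda>\theta$. Let $V$ have the basis $(e_{\alpha\beta}\mid\alpha,\beta<\lambda)$. For $\chi\in V^*$, let $m_\alpha(\chi)\in\mathbb F_2$ be the value which $\chi(e_{\alpha\beta})$ takes for $\U$-almost all $\beta$. This defines $m_\alpha\in V^{**}$. Given a chain as in (M), indecomposability provides $\xi$ with $\{\beta\mid e_{\alpha\beta}\in V_\xi\}\in\U$. Then $m_\alpha$ kills all functionals which vanish on $V_\xi$, that is, $m_\alpha\in V_\xi^{**}$. Thus $m_\alpha\in M(V)$.

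Let $\varphi\colon V\to M(V)$ map the basis of $V$ bijectively onto $\{m_\alpha\mid\alpha<\lambda\}$, and put $s=\ep\varphi$. Then $s^2=0$ and $si=\ep\varphi\bar i$. By \eqref{eq:factor}, it remains to show that $\varphi(v)\notin W^{**}$ if $v\ne0$ and $W\subseteq V$ has dimension $\le\theta$. Write $\varphi(v)=\sum_{\alpha\in F}m_\alpha$ with $F$ finite and non-empty, and fix $\alpha\in F$. The space $W$ lies in the span of a set $B$ of at most $\theta$ basis vectors. Let $\chi$ be $1$ on $\{e_{\alpha\beta}\mid\beta<\lambda\}\setminus B$ and $0$ on all other basis vectors. Then $\chi$ vanishes on $W$, while $\varphi(v)(\chi)=1$ because $\U$ is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
In view of Lemma~\ref{lem:BI}, only the equivalence needs proof.

(1)$\Rightarrow$(2). Let $G$ be a $\kappa$-small generator. Let $\theta$ be an infinite upper bound for the cardinals in (BI). Given $f\colon G\to G^{(I)}$, let $e_J$ be the idempotent of $G^{(I)}$ projecting onto $G^{(J)}$, and put $\mathfrak F=\{J\subseteq I\mid e_Jf=f\}$. As $e_Je_{J'}=e_{J\cap J'}$, this family is closed under finite intersections. Let $h\colon I\to\mu$ with $\mu\ge\kappa$ regular. The sets $J_\xi=\{i\mid h(i)<\xi\}$ give a continuous chain of inflations $G^{(J_\xi)}$ with colimit $G^{(I)}$. So $J_\xi\in\mathfrak F$ for some $\xi<\mu$. Hence every ultrafilter containing $\mathfrak F$ is $(\ge\kappa)$-indecomposable.

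Suppose that $\mathfrak F$ has no member of cardinality $\le\theta$. Then $\mathfrak F$, together with the complements of all sets of cardinality $\le\theta$, extends to an ultrafilter. Its restriction to a member of least cardinality is a uniform $(\ge\kappa)$-indecomposable ultrafilter on a set of cardinality $>\theta$. This contradicts the choice of $\theta$. So $G$ is bounded.

Statement (2) implies (3)--(7) by Corollary~\ref{cor:bounded}.

Now assume that (BI) fails, and let $\V=\V_M$ be as in Lemma~\ref{lem:s}. We refute each of (3)--(7) using the categories of Lemmas~\ref{lem:V} and~\ref{lem:W}. Below, $(V,s)$ is the pair which Lemma~\ref{lem:s} provides for the cardinal $\theta$ at hand.

\emph{Failure of \textup{(3)}.} Let $Q$ be $1\to2$, and let $\clS$ consist of its two one-dimensional representations. Given $\kappa$, take $\theta=\kappa$ and an inflation $i\colon k\to V$. The representation $si\colon k\to V$ has an $\clS$-filtration which first filters $0\to V$ and has last factor $k\to0$. In a $\kappa$-Hill family, the last index would lie in a small set $T$. By (H3), $\ell(T)$ would be a subrepresentation $W_1\to W_2$ with $W_1\ne0$ and $\dim W_2\le\theta$. This contradicts $(\dagger)$.

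For the other statements, note the following. If a class of representations or complexes is deconstructible, then there is $\theta$ such that each non-zero member $X$ has a non-zero subobject $Y$ whose underlying spaces have dimension $\le\theta$, with $Y$ and $X/Y$ in the class. In each case we find an $X$ with no such $Y$.

\emph{Failure of \textup{(4)}.} Let $Q$ be the Kronecker quiver, with arrows $f,g\colon1\to2$. For an endomorphism $t$ of $W\in\V$, let $R(W,t)$ be the representation with $W$ at both vertices, $f=1$ and $g=t$. Writing extensions as triangular matrices, one finds that $\Ext^1(R(W,t),C)$ is the cokernel of
\[\Hom_\V(W,C_1)\to\Hom_\V(W,C_2),\qquad h\mapsto g_Ch-f_Cht.\]
Let $\clS=\{P_1,P_2,R(k,0)\}$ and $C\in\clS^\perp$. Then $\Hom_\V(k,g_C)$ is surjective, so $g_C$ has a section $r$. Given $u\colon V\to C_2$, the morphism $h=ru+rf_Crus$ satisfies $g_Ch-f_Chs=u$, because $s^2=0$. So $X=R(V,s)$ lies in ${}^\perp(\clS^\perp)$, which equals $\Smd(\Filt\clS)$ by Proposition~\ref{prop:cotorsion}.

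The linear map $\bar f$ is injective in all members of $\clS$, and hence in all members of $\Smd(\Filt\clS)$. If $Y\subseteq X$ were as above, $\bar f$ would be injective on $X/Y$ and bijective on $X$. By the snake lemma it would be bijective on $Y$. So $Y_1\ne0$, and $s$ maps $Y_1$ into $Y_2$. This contradicts $(\dagger)$.

\emph{Failure of \textup{(5)}.} Let $Q$ have arrows $a\colon2\to1$, $b\colon2\to3$, $c\colon4\to3$ and $d\colon4\to1$. Let $\F_a$ consist of the representations in which $a$ is invertible. This class is closed under filtrations. Each member has a three-step filtration with factors supported on $\{3\}$, $\{1,2\}$ and $\{4\}$. These factors are copowers of three fixed members of $\F_a$. So $\F_a$ is deconstructible. By symmetry, so is the class $\F_c$ in which $c$ is invertible.

Let $X\in\F_a\cap\F_c$ have $V$ at all vertices, with $a=c=1$ and $b=d=s$. A non-zero subobject $Y\in\F_a\cap\F_c$ has $Y_2\ne0$ or $Y_4\ne0$. By $(\dagger)$, $Y_3$ or $Y_1$ has dimension $>\theta$.

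\emph{Failure of \textup{(6)}.} Take $\E=\V$ and the complex $X$ with all components $V$ and all differentials $s$. If $Y\subseteq X$ and $Y^n\ne0$, then $\dim Y^{n+1}>\theta$ by $(\dagger)$.

\emph{Failure of \textup{(7)}.} Take $\E=\W$. Let $\iota\colon V\to V\oplus V$ be the first inclusion and $\pi\colon V\oplus V\to V$ the second projection. Splice copies of the conflation
\[(V,0)\overset{\iota}\infl(V\oplus V,\iota s\pi)\overset{\pi}\defl(V,0)\]
to an acyclic complex $X$ over $\W$. Let $y\colon Y\infl X$ be a non-zero acyclic subcomplex. Its cycles have the form $(W^n,0)$, with inflations $j_n\colon W^n\to V$ in $\V$. Choose $n$ with $W^{n+1}\ne0$, and a section $r$ of $Y^n\to W^{n+1}$ in $\V$. The endomorphism $t$ of $Y^n$ factors through $W^n$. Hence $\iota sj_{n+1}=\iota s\pi y^nr=y^ntr$ factors through $\iota j_n$. So $sj_{n+1}$ factors through $j_n$, and $\dim W^n>\theta$ by $(\dagger)$.
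\end{proof}

\section{Two limits of the Hill lemma}\label{sec:limits}

The results of this section are theorems of ZFC. The first shows that Theorem~\ref{thm:hill}(3) needs some hypothesis on $\E$.

\begin{prop}\label{prop:meets}
There are an exact category of Grothendieck type and a bounded generator $G$ of it with the following property. For every $\kappa$, no $\kappa$-Hill family for the filtration $(G^{(\alpha)}\mid\alpha\le\kappa^+)$ takes all countable intersections to meets in the poset of subobjects.
\end{prop}

\begin{proof}
The functor $M(V)=V^\omega/V^{(\omega)}$ satisfies (M) for all uncountable regular $\mu$. The generator $G=k$ of $\V_M$ is bounded by $\aleph_0$. Let $(\clL,\ell)$ be a $\kappa$-Hill family for $X=k^{(\kappa^+)}$. The least member $U_\alpha$ of $\clL$ containing $\alpha$ is small and contained in $\alpha+1$. So
\[\lev\alpha=\sup\{\lev\beta+1\mid\beta\in U_\alpha\setminus\{\alpha\}\}\]
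defines a map $\kappa^+\to\kappa$. Choose distinct non-zero ordinals $\alpha_n$, $n<\omega$, of the same level. Then $\alpha_n\notin U_{\alpha_m}$ for $m\ne n$. Hence the sets $T_n=\{0\}\cup\bigcup_{m\ge n}U_{\alpha_m}\in\clL$ decrease strictly. Put $T=\bigcap T_n$.

Let $V_n$ and $V_\infty$ be the images in $X$ of the linear parts of $\ell(T_n)\infl X$ and $\ell(T)\infl X$. By (H3) we can pick $v_n\in V_n\setminus V_{n+1}$. The class $m\in M(X)$ of the sequence $(v_n)$ lies in every $M(V_n)$, but not in $M(V_\infty)$. Regard $m$ as a map $k\to M(X)$, and let $\iota\colon k\to X$ be the inclusion of $\ell(\{0\})$. Then $\iota+\ep m$ is an inflation. By \eqref{eq:factor}, it factors through every $\ell(T_n)$ but not through $\ell(T)$.
\end{proof}

The second result shows that (Ef1) cannot be replaced by local presentability. Definition~\ref{def:hill} makes sense in any cocomplete abelian category, a filtration being a continuous chain all of whose morphisms are monomorphisms.

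\begin{prop}\label{prop:lp}
There are a locally $<\aleph_1$-presentable abelian category $\A$ with a projective generator and a set $\clS\subseteq\A$ such that, for every $\kappa$, some $\clS$-filtration has no $\kappa$-Hill family.
\end{prop}

\begin{proof}
Put $N=\Ext^1_\Z(\Z[1/2],-)$. For a sequence $V=(V_n)_{n<\omega}$ of abelian groups, put $\Lambda V=\prod N(V_n)/\bigoplus N(V_n)$. The group $N(B)$ is the cokernel of a natural map $B^\omega\to B^\omega$. So $\Lambda$ is right exact and preserves $\aleph_1$-directed colimits.

Let $\A$ be the category of triples $(V,W,u)$, where $W$ is an abelian group and $u\colon\Lambda V\to W$. It is a cocomplete abelian category in which kernels, cokernels and $\aleph_1$-directed colimits are computed componentwise. The projection to $V$ preserves all colimits. It has the fully faithful left adjoint $V\mapsto\hat V=(V,\Lambda V,1)$. The functors $V_n$ and $W$ are represented by $<\aleph_1$-presentable projective objects, and these generate $\A$.

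Let $\clS$ represent the objects $\hat C$, where $C$ is a countable group placed in a single position. The objects with $u$ invertible are closed under colimits, and under extensions by the snake lemma. So $u$ is invertible in every $\clS$-filtered object.

We may assume that $\kappa$ is uncountable, since an $\aleph_0$-Hill family is an $\aleph_1$-Hill family. We use a standard ladder group. For each $\delta<\kappa$ of cofinality $\omega$, fix an increasing cofinal sequence $(\delta_m)_{m<\omega}$ in $\delta$. Put $z_{\delta,n}=\sum_{m\ge n}2^{m-n}e_{\delta_m}\in\Z^\kappa$, where the $e_\beta$ are the unit vectors. Let $B_\alpha$ be generated by the $e_\beta$ and $z_{\delta,n}$ with $\beta,\delta<\alpha$. This is a filtration of $B=B_\kappa$ with countable factors. We have $z_{\delta,n}-2z_{\delta,n+1}\in B_\delta$. On the other hand $z_{\delta,0}\notin B_\delta$, since elements of $B_\delta$ have support bounded in $\delta$. So $\Hom(\Z[1/2],B/B_\delta)\ne0$, whereas $\Hom(\Z[1/2],B)=0$. Hence $N(B_\delta)\to N(B)$ is not injective. Writing $V^\alpha=(B_\alpha,B_\alpha,\dots)$, we conclude that $\Lambda V^\delta\to\Lambda V^\kappa$ is not injective when $\delta$ has cofinality $\omega$.

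The sequences $(B,\dots,B,B_\alpha,0,0,\dots)$ give a filtration of $V^\kappa$ of length $\kappa\cdot\omega$, and $\Lambda$ vanishes on them. So the left adjoint takes this filtration to an $\clS$-filtration of $X=\widehat{V^\kappa}$. Suppose that it has a $\kappa$-Hill family, and let $v(T)$ be the first component of $\ell(T)$. For small $T$, the groups in $v(T)$ have cardinality $<\kappa$ by (H3), and $V^\kappa$ is the $\kappa$-directed union of these $v(T)$. We can therefore choose ordinals $\alpha_0<\alpha_1<\dots<\kappa$ and small sets $T_m\in\clL$ with $V^{\alpha_m}\subseteq v(T_m)\subseteq V^{\alpha_{m+1}}$. For $T=\bigcup T_m$ and $\delta=\sup\alpha_m$, (H2) gives $v(T)=V^\delta$. By (H3), $\ell(T)$ is $\clS$-filtered, so $\ell(T)\cong\widehat{V^\delta}$. But then $\ell(T)\to X$ has second component $\Lambda V^\delta\to\Lambda V^\kappa$ and is not a monomorphism, a contradiction.
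\end{proof}

\appendix
\section{Properties of exact categories}\label{sec:app}

Let $\E$ satisfy (Ef0) and (Ef1). We use the following facts without further reference.
\begin{itemize}
\item A pushout square along an inflation is also a pullback and induces an isomorphism on cokernels. Conversely, a morphism of conflations which is the identity on cokernels is a pushout. The pullback of an inflation along a deflation is an inflation \cite[Propositions 2.12 and 2.15]{Bu}.
\item The five lemma holds for isomorphisms, inflations and deflations. The Noether isomorphism theorem and the $3\times3$ lemma hold as well \cite[\S3]{Bu}.
\item If $gf$ is a deflation, so is $g$. If $gf$ is an inflation, so is $f$ \cite[Proposition 7.6]{Bu}.
\item Coproducts exist, and coproducts of conflations are conflations \cite[Lemma 1.4]{SS}. Direct summands of conflations are conflations \cite[Corollary 2.18]{Bu}.
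\item Idempotents split, by an argument of Freyd. If $e$ is an idempotent on $X$ and $\tau$ is the right shift on $X^{(\omega)}$, then $1-e+e\tau$ is a split monomorphism whose cokernel is an image of $e$.
\end{itemize}

The following lemma is our substitute for the exactness of direct limits.

\begin{lem}\label{lem:filtered}
Let $(B_\alpha)$ and $(C_\alpha)$ be filtrations of length $\sigma$. Let $p_\alpha\colon B_\alpha\to C_\alpha$ be compatible morphisms which induce deflations $q_\alpha\colon B_{\alpha+1}/B_\alpha\to C_{\alpha+1}/C_\alpha$. Then every $p_\alpha$ is a deflation, and the kernels $K_\alpha$ form a filtration with factors $\Ker q_\alpha$.
\end{lem}

\begin{proof}
We use induction. Successor steps follow from the five lemma and the $3\times3$ lemma. For a limit ordinal $\mu$, the object $K=\varinjlim_{\alpha<\mu}K_\alpha$ exists by (Ef1). Since colimits commute with each other, $p_\mu$ is a cokernel of $K\to B_\mu$. It remains to show that the latter morphism is an inflation.

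The pushouts $P_\alpha=K\sqcup_{K_\alpha}B_\alpha$, for $\alpha<\mu$, form a continuous chain with $P_0=K$ and colimit $B_\mu$. The morphism $P_\alpha\to P_{\alpha+1}$ is a pushout of $K_{\alpha+1}\sqcup_{K_\alpha}B_\alpha\to B_{\alpha+1}$. By \cite[Proposition 3.1]{Bu}, this is in turn the pullback of the inflation $\Ker q_\alpha\infl B_{\alpha+1}/B_\alpha$ along $B_{\alpha+1}\defl B_{\alpha+1}/B_\alpha$. So each $P_\alpha\to P_{\alpha+1}$ is an inflation, and (Ef1) applies.
\end{proof}

\begin{cor}\label{cor:sum}
Let $(X_\alpha\mid\alpha\le\sigma)$ be a filtration of $X$. Let $A_\alpha\to X_{\alpha+1}$ be morphisms whose composites with $X_{\alpha+1}\defl X_{\alpha+1}/X_\alpha$ are deflations. Then $\bigoplus_{\alpha<\sigma}A_\alpha\to X$ is a deflation.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:filtered} with $B_\alpha=\bigoplus_{\beta<\alpha}A_\beta$ and $C_\alpha=X_\alpha$.
\end{proof}

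\end{document}
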